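\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\inc}{\subseteq}
\newcommand{\sk}{{\sf k}}
\newcommand{\ma}{{\mathfrak a}}
\newcommand{\mb}{{\mathfrak b}}
\newcommand{\mc}{{\mathfrak c}}
\newcommand{\md}{{\mathfrak d}}
\newcommand{\mq}{{\mathfrak q}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\ba}{{\overline{\mathfrak a}}}
\newcommand{\bm}{{\overline{\mathfrak m}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\gr}{gr}
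\DeclareMathOperator{\sd}{sd}

\begin{document}

\title{\large When Self-dual Ideals Determine the Gorenstein Colength}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $R=T/\mb$ be Artinian, where $(T,\m)$ is a regular local ring. If $\mb\inc\m^n$, we show that the Gorenstein colength of $R$ is at most $n$ exactly when $R$ has a self-dual ideal of colength at most $n$. For $n\le2$ this needs no hypothesis on $R$, and for every $n\ge3$ the exponent is optimal. Thus a question of Ananthnarayan has a negative answer. In general, a self-dual ideal of colength three bounds the Gorenstein colength by four, while one of colength four gives no bound.
\end{abstract}

\section{\large Introduction}

An Artinian local ring $R$ is always a quotient of a Gorenstein Artin local ring. The Gorenstein colength, introduced by H. Ananthnarayan in \cite{A}, measures how much longer than $R$ such a ring must be. Its definition involves rings outside $R$, and it is natural to ask whether it can be read off from the ideals of $R$ itself. We fix some notation in order to discuss this.

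\begin{setup}\label{S}\hfill

\noindent
1. Let $(T,\m,\sk)$ be a regular local ring, $\mb$ an $\m$-primary ideal and $R=T/\mb$. Every Artinian local ring has such a presentation with $\mb\inc\m^2$. Bars denote images in $R$, and $\lambda$ denotes length. The letter $\ma$ stands for an ideal of $T$ containing $\mb$.

\noindent
2. Let $E$ be the injective hull of $\sk$ over $T$ and put $M^\vee=\Hom_T(M,E)$. The canonical module of $R$ is $\omega=(0:_E\mb)$. A module $M$ of finite length is \emph{self-dual} if $M\simeq M^\vee$.
\end{setup}

\begin{definition}
A \emph{cover} of $R$ is a Gorenstein Artin local ring $S$ with a surjection onto $R$. Its \emph{colength} is $\lambda(S)-\lambda(R)$. The \emph{Gorenstein colength} $g(R)$ is the least colength of a cover. We also set
\[
\sd(R)=\min\{\lambda(R/\ba):\ba\text{ is a self-dual ideal of }R\}.
\]
\end{definition}

Ananthnarayan shows that $\sd(R)\le g(R)$. He asks whether equality always holds and, more strongly, whether each self-dual ideal $\ba$ yields a cover of colength $\lambda(R/\ba)$ (\cite{A}, Questions 3.9 and 3.10).

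The case of colength one goes back to W. Teter \cite{T}, whose criterion requires an isomorphism $\bm\to\bm^\vee$ that is symmetric. C. Huneke and A. Vraciu \cite{HV} remove the symmetry condition when $1/2\in R$ and $\soc(R)\inc\bm^2$. From his main theorem (\cite{A}, Theorem 5.1), Ananthnarayan deduces the following.

\begin{theorem}[Ananthnarayan]\label{An}
Suppose $\mb\inc\m^6$ and $1/2\in R$. Then $g(R)\le2$ if and only if $\sd(R)\le2$.
\end{theorem}

For algebras over a field, J. Elias and M. Silva Takatuji \cite{ES} and J. Elias and R. Homs \cite{EH} describe colengths one and two by inverse systems, and revisit these criteria in that language; see also \cite{EHM}. The equality $g(R)=\sd(R)$ is proved in \cite{A2} for powers of parameter ideals in power series rings of characteristic zero. We know of no earlier criterion by self-dual ideals alone beyond colength two. In section 5 we prove one for every colength and in every characteristic, including mixed characteristic.

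\medskip\noindent
{\bf Theorem \ref{T2}.} {\it With notation as in Setup {\rm\ref{S}}, let $n\ge0$. If $n\ge3$, assume that $\mb\inc\m^n$. Then the following are equivalent:\\
{\rm i)} $g(R)\le n$.\\
{\rm ii)} $R$ has a self-dual ideal of colength at most $n$.}

\medskip
In particular, both hypotheses of Theorem \ref{An} can be dropped. The hypothesis that remains is optimal: for each $n\ge3$ there is a ring with $\mb\inc\m^{n-1}$, $\sd(R)=n$ and $g(R)=n+1$ (Theorem \ref{sharp}). Hence both questions above have negative answers. For arbitrary Artinian local rings, Corollary \ref{three} and Theorem \ref{unb} complete the picture:
\[
\begin{array}{|c|ccccc|}
\hline
n&0&1&2&3&4\\ \hline
\sup\{g(R):\sd(R)=n\}&0&1&2&4&\infty\\ \hline
\end{array}
\]

In section 2 we construct covers from bilinear forms, and weaken the hypotheses of \cite[Theorem 5.1]{A}. Section 3 deals with Teter's symmetry condition. Section 4 contains the Artin--Rees estimate that is responsible for the exponent $n$. The main theorem is proved in section 5, and the examples are in section 6.

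\section{\large Covers and Bilinear Forms}

\begin{definition}
A \emph{form} on a $T$-module $M$ is a $T$-bilinear map $\phi:M\times M\to E$. We identify it with the map $M\to M^\vee$, $a\mapsto\phi(a,-)$, and put $\phi^*(a,b)=\phi(b,a)$. If $M$ has finite length and $\phi$ is injective, hence bijective, we call $\phi$ a \emph{duality}. Teter's condition says that $\phi$ is symmetric.
\end{definition}

A form on $\ba$, or on a direct summand of $\ba$, is also regarded as a form on $\ma$, by way of the projection. Each $F\in E$ gives a symmetric form $\phi_F(a,b)=abF$ on $\ma$. It descends to $\ba$ when $\ma\mb F=0$.

\begin{remark}[\cite{A}, section 3]\label{cov}
Let $\psi:S\to R$ be a cover with kernel $\mc$. Put $\Omega=(0:_S\mc)$, which we identify with $\omega$, and $\ba=\psi(\Omega)$.

\noindent
1. The map $f=\psi|_\Omega$ satisfies $f(u)v=uv=f(v)u$. Since $(0:_S\Omega)=\mc$, the rule $\phi(\psi(u),\psi(v))=uv$ defines a symmetric duality on $\ba$.

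\noindent
2. We have $\lambda(S)-\lambda(R)=\lambda(S/\Omega)\ge\lambda(R/\ba)$. Equality holds if and only if $\mc\inc\Omega$, i.e., $\mc^2=0$. In that case $\Omega=\psi^{-1}(\ba)$.
\end{remark}

We give two ways to go back from a form to a cover. The first adapts the multiplication on $\omega$ from \cite[Remark 4.5]{A}, but needs no algebra retract. The second is the inverse system description of covers used in \cite{ES,EH}.

\begin{proposition}\label{push}
Let $\phi$ be a symmetric duality on $\ba$ and $\md\inc\ma$ an ideal of finite colength in $T$. Suppose $\phi=\phi_F$ on $\md\times\ma$ for some $F\in E$. Then $g(R)\le\lambda(T/\md)$. If $\md=\ma$, there is a cover of colength exactly $\lambda(T/\ma)$.
\end{proposition}

\begin{proof}
Define $f:\omega\to\ba$ by $\phi(f(u),a)=au$ for all $a\in\ba$. Then $f(v)u=\phi(f(u),f(v))=f(u)v$. For $c\in\md$ and $a\in\ma$ we have $acF=\phi(c,a)$. Hence $cF\in\omega$ and $f(cF)=\overline c$.

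The product $(t,u)(t',u')=(tt',\,tu'+t'u+f(u)u')$ makes $A=T\oplus\omega$ a commutative $T$-algebra. The map $\psi(t,u)=\overline t+f(u)$ is a ring surjection onto $R$, and $A$ acts on its ideal $\omega$ through $\psi$. The $T$-submodule $D=\{(c,-cF):c\in\md\}$ lies in $\ker\psi$, so $D\omega=0$ and $D$ is an ideal. Since $D\cap\omega=0$ and $A/(D+\omega)=T/\md$, the $T$-module $A/D$ has length $\lambda(R)+\lambda(T/\md)$.

Choose an ideal $D'\supseteq D$ maximal with respect to $D'\cap\omega=0$. Then $D'\omega=0$, and so $D'\inc\ker\psi$ because $\omega$ is faithful over $R$. Every nonzero ideal of the Artinian ring $S=A/D'$ meets $\omega$, and therefore contains the simple socle of $\omega$. Thus $S$ is local and Gorenstein, and it is a cover of colength at most $\lambda(T/\md)$. If $\md=\ma$, then $\ker\psi\inc D+\omega$, which forces $D'=D$.
\end{proof}

\begin{lemma}\label{soc}
Let $(\mb:\m)\inc\md\inc\ma$ and $F\in E$. If $\{c\in\md:c\,\ma F=0\}=\mb$, then $T/\ann F$ is a cover of colength $\lambda(T/\ma)$.
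\end{lemma}

\begin{proof}
The ideal $\ann(\ma F)/\mb$ of $R$ meets the socle trivially, so it is zero. Hence $\ma F=\omega$ and $\ann F\inc\mb\inc\ma$. The Gorenstein ring $T/\ann F$ has colength $\lambda(TF/\ma F)=\lambda(T/\ma)$.
\end{proof}

\begin{remark}\label{int}
For an ideal $\md\inc\ma$, let $K(\md,\ma)$ be the kernel of the multiplication map $\md\otimes_T\ma\to T$. Kernels of this kind are familiar from \cite{SV}.

\noindent
1. Since $E$ is injective, a bilinear map $\md\times\ma\to E$ agrees with some $\phi_F$ if and only if it vanishes on $K(\md,\ma)$.

\noindent
2. Suppose $\md=(x_1,\dots,x_d)$ is generated by a system of parameters. If $\sum x_ia_i=0$, then $a_i=\sum_jt_{ij}x_j$ for an alternating matrix $(t_{ij})$. So $K(\md,\ma)$ is generated by the elements $x_i\otimes x_j-x_j\otimes x_i$. Therefore a bilinear map $\md\times\ma\to E$ that is symmetric on $\md\times\md$ agrees with some $\phi_F$.
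\end{remark}

\begin{theorem}\label{sop}
Let $\md\inc\ma$ be generated by a system of parameters.\\
{\rm 1)} If $\ba$ has a symmetric duality, then $g(R)\le\lambda(T/\md)$. If also $\md=\ma$, there is a cover of colength $\lambda(T/\ma)$.\\
{\rm 2)} If $(\mb:\m)\inc\md$ and there is an injective map $\overline\md\to\ba^\vee$ that is symmetric on $\overline\md\times\overline\md$, then there is a cover of colength $\lambda(T/\ma)$.
\end{theorem}

\begin{proof}
Apply Remark \ref{int}.2, followed by Proposition \ref{push} for (1) and by Lemma \ref{soc} for (2).
\end{proof}

Theorem 5.1 of \cite{A} is part (2) under the stronger assumptions $\mb\inc\ma\md$ and $(\mb:\ma)\inc\md$.

\section{\large Self-dual Ideals and Teter's Condition}

\begin{remark}\label{KS}\hfill

\noindent
1. An indecomposable module $M$ of finite length has a local endomorphism ring. So if $\phi$ is a duality on $M$ and the form $\beta$ is not a duality, then $\phi-\beta$ is a duality.

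\noindent
2. If $\ba$ is self-dual, then by the Krull--Schmidt theorem it is a direct sum of self-dual indecomposable modules and modules $M\oplus M^\vee$. The latter carry an obvious symmetric duality. To find a symmetric duality on $\ba$, it is thus enough to find one on each self-dual indecomposable summand.

\noindent
3. For a form $\phi$ on $\ma$ and $a,b,c\in\ma$, we have
\[
\phi(ab,c)=\phi(b,ac)=\phi(cb,a)=\phi(c,ab).
\]
Hence, if $\phi$ is a form on a direct summand $M$ of $\ba$, then $\phi-\phi^*$ is an alternating form on $M/\ma M$. Compare \cite[Proposition 4.6]{A}.
\end{remark}

\begin{proposition}\label{sym}
Suppose $B=T/\ma$ has embedding dimension at most one, or has length three. If $\ba$ is self-dual, then it has a symmetric duality.
\end{proposition}

\begin{proof}
We first claim that $\m\cdot\bigwedge^2L=0$ for every finitely generated indecomposable $B$-module $L$. If $B$ has embedding dimension at most one, then $L$ is cyclic and there is nothing to prove. Otherwise $\m B=(x,y)B$ and $\m^2B=0$.

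In that case consider the pair of $\sk$-linear maps $x,y:L/\m L\to\m L$. It is indecomposable, since lifting bases turns a decomposition of the pair into a decomposition of $L$. Kronecker's classification of such pairs, valid over any field (\cite{B}, section 4.3), shows that after possibly interchanging $x$ and $y$ there are generators $e_1,\dots,e_r$ of $L$ with $ye_i=xe_{i+1}$ for $i<r$. For $i<j$ we get
\[
x(e_i\wedge e_j)=y(e_i\wedge e_{j-1}),\qquad y(e_i\wedge e_j)=x(e_{i+1}\wedge e_j).
\]
The claim follows by induction on $j-i$.

It follows that every alternating form $\alpha$ on a finitely generated $B$-module $L$ equals $\beta-\beta^*$ for some form $\beta$ on $L$. Indeed, write $L=\bigoplus L_i$ with $L_i$ indecomposable. On $L_i\times L_j$, let $\beta=\alpha$ if $i<j$ and $\beta=0$ if $i>j$. On $L_i\times L_i$, the form $\alpha$ comes from the vector space $L_i/\m L_i$, and we let $\beta$ be its strictly upper triangular part in some basis.

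Now let $\phi$ be a duality on an indecomposable summand $M$ of $\ba$, and put $\alpha=\phi-\phi^*$. If $M\simeq\sk$, then $\alpha=0$. Otherwise $\alpha$ comes from a proper quotient $L$ of $M$ that is a $B$-module. We may take $L=M/\ma M$ if $\ma M\ne0$, and $L=M/\m M$ if $\ma M=0$, by the claim. Write $\alpha=\beta-\beta^*$ with $\beta$ a form on $L$. Then $\phi-\beta$ is a symmetric duality on $M$ by Remark \ref{KS}.1, and Remark \ref{KS}.2 finishes the proof.
\end{proof}

When $\mb$ has large order, the possible summands of $\ba$ are very restricted.

\begin{lemma}\label{deep}
Assume $\dim T\ge2$.\\
{\rm 1)} A self-dual ideal $M$ of $T/\m^r$ satisfies $\m M=0$.\\
{\rm 2)} If $\m^s\inc\ma$ and $\mb\inc\m^{s+2}$, then $\ba$ is indecomposable.
\end{lemma}

\begin{proof}
Let $P=\gr T=\sk[X_1,\dots,X_d]$, where $X_i$ is the initial form of $x_i$.

1) Suppose $\m M\ne0$. Let $j$ be the least order of an element of $M$, and put $i=r-1-j\ge1$. Let $U\inc P_j$ be the space of degree $j$ initial forms of $M$. Then $M/(0:_M\m^i)\simeq U$ and $\m^iM\simeq UP_i$. Self-duality makes these two lengths equal. Hence $X_1^iU=UP_i=X_2^iU$, which is impossible, as one sees from leading monomials.

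2) Let $\pi$ be an endomorphism of $\ba$, and let $\psi:\ma\to T/\m^{s+2}$ be the induced map. Consider the elements $\psi(\mu)$, where $\mu$ is a monomial of degree $s$ in the $x_i$. Suppose their least order $j$ is at most $s$. Their degree $j$ initial forms satisfy the linear syzygies of the monomials, and so define a nonzero homomorphism $(X_1,\dots,X_d)^s\to P$ of degree $j-s$. As $d\ge2$, such a map is multiplication by an element of $P$. Thus $j=s$ and the element is a scalar.

In every case, then, $\pi$ acts on $\m^{s+1}/\m^{s+2}$ as a scalar $c\in\sk$. Suppose $\ba=M\oplus M'$ with both summands nonzero, and let $\pi$ be the projection onto $M$. Neither summand lies in $\m\ba\supseteq\bm^{s+1}$, so each contains an element of order exactly $s+1$. This gives both $c=1$ and $c=0$, a contradiction.
\end{proof}

\section{\large An Artin--Rees Bound}

For a $T$-module $M$ of finite length, let $\rho(M)$ be the infimum of the integers $\rho\ge1$ such that the natural maps
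\[
\Tor_2^T(T/\m^{j+\rho},M)\longrightarrow\Tor_2^T(T/\m^j,M)
\]
vanish for all $j\ge1$. Such maps are used by \c Sega \cite{Se} to study linearity defect. The long exact sequence of $\Tor$ shows that
\begin{equation}\label{add}
\rho(M)\le\rho(M')+\rho(M/M')\qquad\text{for }M'\inc M.
\end{equation}

\noindent
{\bf Notation:} Let $B=T/\ma$ be nonzero, of length $n$ and embedding dimension $e$. Let $s$ be the least integer with $\m^s\inc\ma$, and put $H(i)=\lambda(\m^iB/\m^{i+1}B)$.

Choose $\mathbf z=z_1,\dots,z_r$ in $\ma$, part of a regular system of parameters, so that $T'=T/(\mathbf z)$ has dimension $e$. Choose $h_1,\dots,h_\mu\in\ma\cap\m^2$ lifting minimal generators of $\ma T'$. Let $0\to Z\to G\to\ma\to0$ be the free presentation given by $\mathbf z,\mathbf h$. Then $Z\inc\m G$, and $Z$ maps onto the module $Z'$ of syzygies of $\mathbf h$ over $T'$. Moreover,
\[
\Tor_2^T(T/\m^j,B)\simeq(Z\cap\m^jG)/\m^jZ.
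\]
So $\rho(B)\le\rho$ means that $Z\cap\m^{j+\rho}G\inc\m^jZ$ for all $j\ge1$.

We use the following standard fact. For part of a regular system of parameters, and for the monomials of a fixed degree in a full one, a syzygy with coordinates in $\m^{j+1}$ is an $\m^j$-linear combination of the usual linear syzygies. This is true in $\gr T$, and it lifts to $T$ by successive approximation and Krull's intersection theorem.

\begin{lemma}\label{red}
If $\zeta\in Z\cap\m^{j+1}G$ has its image in $\m^jZ'$, then $\zeta\in\m^jZ$.
\end{lemma}

\begin{proof}
Subtracting an element of $\m^jZ\inc\m^{j+1}G$, we may assume the image is zero. The $\mathbf h$-coordinates of $\zeta$ then lie in $(\mathbf z)\cap\m^{j+1}=(\mathbf z)\m^j$. We remove them by subtracting $\m^j$-multiples of the Koszul syzygies between the $z_l$ and the $h_i$. What remains is a syzygy of $\mathbf z$ with coordinates in $\m^{j+1}$, and the fact above applies.
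\end{proof}

\begin{proposition}\label{AR}\hfill\\
{\rm 1)} If $e\le1$ or $s\le2$, then $\rho(B)=1$.\\
{\rm 2)} In general, $\rho(B)\le s$.\\
{\rm 3)} If $e\ge2$ and $n\ge s+2$, then $\rho(B)\le n-s$.
\end{proposition}

\begin{proof}
1) If $e\le1$, then $Z'=0$. If $s=2$, then $\ma T'=\m^2T'$, and we may take $\mathbf h$ to be the quadratic monomials. In both cases Lemma \ref{red} gives the result.

2) By (1), $\rho(\sk)=1$, and so $\rho=1$ for every $\sk$-vector space. Apply (\ref{add}) to the $\m$-adic filtration of $B$.

3) Note that $n-s=\sum_{i<s}(H(i)-1)$. Suppose first that $e=2$, and let $o\ge2$ be the order of $\ma T'$. By the Hilbert--Burch theorem (\cite{BH}, Theorem 1.4.17), $Z'$ is the image of a $\mu\times(\mu-1)$ matrix $\Phi$ whose maximal minors generate $\ma T'$. One of these minors has order $o$. By Cramer's rule, if $\Phi v$ has coordinates in $\m^{j+o}$, then $v$ has coordinates in $\m^j$. Hence $\rho(B)\le o$ by Lemma \ref{red}. Since $H(i)=i+1$ for $i<o$, we have $n-s\ge\max\{2,\binom o2\}\ge o$.

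Now suppose $e\ge3$. Let $t$ be the largest integer with $H(1),\dots,H(t)\ge2$. Then $n-s\ge t+1$. We have $H(t+1)\le1$, and so $H(t+2)\le1$ by Macaulay's bound (\cite{BH}, Theorem 4.2.10). Thus $\m^{t+1}B$ is zero, or is isomorphic to a quotient ring of $T$ of embedding dimension at most one. Filter $B$ with the $t+1$ factors
\[
B/\m^2B,\qquad \m^iB/\m^{i+1}B\quad(2\le i\le t),\qquad \m^{t+1}B.
\]
Each has $\rho=1$ by (1), and (\ref{add}) gives $\rho(B)\le t+1$.
\end{proof}

\begin{remark}\label{K}
Let $a_i$ run through the generators $\mathbf z,\mathbf h$, and let $j\ge s$. The elements of $K(\m^j,\ma)$ are the sums $\sum c_i\otimes a_i$ with $(c_i)\in Z\cap\m^jG$. If $(c_i)\in\m^sZ$, this sum vanishes in $\ma\otimes\ma$, because $\m^s\inc\ma$. By Remark \ref{int}.1, we conclude:
\begin{center}
\emph{if $j\ge s+\rho(B)$, every form on $\ma$ agrees with some $\phi_F$ on $\m^j\times\ma$.}
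\end{center}
\end{remark}

\section{\large The Main Theorem}

\begin{theorem}\label{T1}
With notation as in Setup {\rm\ref{S}}, let $\ba$ be a self-dual ideal of $R$ of colength $n$. Assume that one of the following holds:\\
{\rm a)} $R/\ba$ has embedding dimension at most one;\\
{\rm b)} $\mb\inc\m^n$.\\
Then $R$ has a cover of colength $n$.
\end{theorem}

\begin{proof}
If $n=0$, then $R\simeq\omega$ is Gorenstein. Let $n\ge1$ and use the notation of section 4. In case (a), $\ma$ is generated by a system of parameters, and Proposition \ref{sym} and Theorem \ref{sop}.1 apply. So assume (b) and $e\ge2$. Then $\dim T\ge2$ and $n\ge s+1$.

\medskip\noindent
{\bf Case 1: $n\ge s+2$.} Let $\phi$ be a duality on $\ba$. By Proposition \ref{AR}.3 and Remark \ref{K}, $\phi=\phi_F$ on $\m^n\times\ma$ for some $F$. As $\mb\inc\m^n$, we get $\ma\mb F=0$. So $\phi_F$ is a form on $\ba$, and $\phi-\phi_F$ kills $\bm^n$.

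We claim that $\bm^n\ne0$. Otherwise $\ba$ is a self-dual ideal of $T/\m^n$, and Lemma \ref{deep}.1 gives $\m^{s+1}\inc\m\ma\inc\m^n$, which is false. Thus $\phi-\phi_F$ is not a duality. By Lemma \ref{deep}.2, $\ba$ is indecomposable. Hence $\phi_F$ is a duality by Remark \ref{KS}.1, and Proposition \ref{push} applies with $\md=\ma$.

\medskip\noindent
{\bf Case 2: $n=s+1$.} Here $e=2$ and $H(i)=1$ for $2\le i<s$. In particular $\ma T'$ has order two. There are two possibilities.

If $B$ is Gorenstein, then by the Hilbert--Burch theorem $\ma=(\mathbf z,h_1,h_2)$ is generated by a system of parameters. We may assume that $h_1$ has order two in $T'$.

If $B$ is not Gorenstein, it has a socle element $y$ outside $\m^2B$, since $\m^2B$ is uniserial or zero. Lift $y$ to $T$ and extend $\mathbf z,y$ by an element $x$ to a regular system of parameters. Comparing colengths gives
\begin{equation}\label{mon}
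\ma=(\mathbf z,\,xy,\,y^2,\,x^s).
\end{equation}
Then $Z'$ has the basis $(y,-x,0)$, $(x^{s-1},0,-y)$. Looking at the last two coordinates and using Lemma \ref{red}, we see that $\rho(B)=1$.

\medskip\noindent
\emph{Step 1: $\ba$ has a symmetric duality.} By Remark \ref{KS}.2, it suffices to treat an indecomposable summand $M$ of $\ba$ with a duality $\phi$. Forms on cyclic modules are symmetric, so assume that $M$ is not cyclic.

We first arrange that $\phi$ vanishes on $K(\m^n,\ma)$. For the ideal (\ref{mon}) this is automatic by Remark \ref{K}. Suppose $B$ is Gorenstein, and let $\zeta_0$ be the Koszul syzygy of $h_1,h_2$. An element $\zeta\in Z\cap\m^nG$ has the same image in $Z'$ as $c\zeta_0$ for some $c\in\m^{n-2}$. By Lemma \ref{red}, $\zeta-c\zeta_0\in\m^sZ$. So, with $\alpha=\phi-\phi^*$, we only need
\begin{equation}\label{need}
\m^{s-1}\alpha(h_1,h_2)=0.
\end{equation}

Suppose (\ref{need}) fails. Since $\m^{s-1}B=\soc(B)$, the image of $h_1$ in $M/\ma M$ then generates a copy of the injective $B$-module $B$. So there is a map $\pi:M/\ma M\to B$ with $\pi(h_1)=1$. Put $\beta(a,b)=\pi(a)\,\alpha(h_1,b)$. As a map $M\to M^\vee$, this has cyclic image, so it is not a duality. Thus $\phi-\beta$ is a duality. As $(\beta-\beta^*)(h_1,h_2)=\alpha(h_1,h_2)$, replacing $\phi$ by $\phi-\beta$ achieves (\ref{need}).

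Now $\phi=\phi_F$ on $\m^n\times\ma$ for some $F$, and $\phi_F$ is a form on $\ba$ as in Case 1. The restriction of $\phi-\phi_F$ to $M$ kills $M\cap\bm^n$. This intersection is nonzero. Otherwise $M$ embeds in $T/\m^n$, and Lemma \ref{deep}.1 gives $M\simeq\sk$. By Remark \ref{KS}.1, $\phi_F$ restricts to a symmetric duality on $M$. This completes Step 1.

If $B$ is Gorenstein, the theorem now follows from Theorem \ref{sop}.1. From here on, assume (\ref{mon}). For a symmetric form $\phi$ on $\ma$, set
\[
\delta(\phi)=\phi(y^2,x^s)-\phi(xy,x^{s-1}y).
\]
Bilinearity shows that $x$ and the $z_l$ kill $\delta(\phi)$, and symmetry shows that $y$ does. So $\delta(\phi)$ lies in $\soc(E)$, which we identify with $\sk$.

\medskip\noindent
\emph{Step 2: $\ba$ has a symmetric duality with $\delta=0$.} Start with a symmetric duality $\phi$. The vector space $Q=\ma/(\m\ma+(\mathbf z))$ has the basis $x^s,xy,y^2$. It is a quotient of $\ba$, because $\mb\inc\m^{s+1}\inc\m\ma$. We shall add to $\phi$ a symmetric form $\gamma$ on $Q$.

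Write $\soc(\ba)=V\oplus(\soc(\ba)\cap\m\ba)$. The orthogonal of $\soc(\ba)$ under $\phi$ is $\m\ba$, so $\phi$ is nondegenerate on $V$. If $\phi+\gamma$ is nondegenerate on $V$, then it is a duality. Indeed, pairing with $V$ shows that a socle element in its kernel lies in $\m\ba$. Such an element is killed by $\gamma$, hence by $\phi$, and is zero.

Since $(\mb:\m)\inc\m^s$, we have $V\inc\bm^s$. Also $\m^2\cap(\m\ma+(\mathbf z))\inc\m\ma$, so we may regard $V$ as a subspace of $Q$. If $s\ge3$, then $V\inc\sk x^s$.

Suppose $V\ne Q$. Choose a nonzero linear form $\chi$ on $Q$ vanishing on $V$; if $s\ge3$, take the coefficient of $y^2$. Define $\gamma_0$ as follows.
\begin{itemize}
\item If $\chi(y^2)\ne0$, let $\gamma_0=\chi\otimes\chi'+\chi'\otimes\chi$, where $\chi'$ is the coefficient of $x^s$.
\item If $\chi(y^2)=0\ne\chi(x^s)$, use the same formula with $\chi'$ the coefficient of $y^2$.
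\item Otherwise $s=2$ and $\chi(xy)\ne0$; let $\gamma_0=\chi\otimes\chi$.
\end{itemize}
In each case $\gamma_0$ vanishes on $V\times V$ and $\delta(\gamma_0)\ne0$. A suitable multiple $\gamma$ of $\gamma_0$ does what we want.

Suppose $V=Q$, so that $s=2$. For $c\in\sk$, choose $\gamma$ so that the matrix of $\phi+\gamma$ on $V$, in the basis corresponding to $x^2,xy,y^2$, is
\[
\begin{pmatrix}1&0&c\\0&1&0\\c&0&c^2+1\end{pmatrix}.
\]
Its determinant is $1$, and $\delta(\phi+\gamma)$ equals $c$ plus a constant independent of $c$. Some value of $c$ makes this zero.

\medskip\noindent
\emph{Step 3: construction of the cover.} Let $\phi$ be as in Step 2 and put $\md=(\mathbf z,y^2,x^s)$. By Remark \ref{int}.2, $\phi=\phi_F$ on $\md\times\ma$ for some $F$. By symmetry the two forms also agree on $\ma\times\md$. Since $\delta(\phi)=0$,
\[
\phi(x^{s-1}y,xy)=\phi(y^2,x^s)=x^sy^2F=\phi_F(x^{s-1}y,xy).
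\]
Now $\ma=\md+(xy)$ and $\m^s\inc\md+(x^{s-1}y)$. Hence $\phi=\phi_F$ on $\m^s\times\ma$. As $\phi$ is a duality and $(\mb:\m)\inc\m^s$, Lemma \ref{soc}, applied to the ideal $\m^s$, gives the required cover.
\end{proof}

\begin{theorem}\label{T2}
With notation as in Setup {\rm\ref{S}}, let $n\ge0$. If $n\ge3$, assume that $\mb\inc\m^n$. Then the following are equivalent:\\
{\rm i)} $g(R)\le n$.\\
{\rm ii)} $R$ has a self-dual ideal of colength at most $n$.
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii) is Remark \ref{cov}. For (ii) $\Rightarrow$ (i), apply Theorem \ref{T1}, noting that a local ring of length at most two has embedding dimension at most one.
\end{proof}

\begin{corollary}\label{three}
Let $R$ be any Artinian local ring.\\
{\rm 1)} If $\sd(R)\le2$ or $g(R)\le3$, then $g(R)=\sd(R)$.\\
{\rm 2)} If $\sd(R)=3$, then $g(R)\le4$.
\end{corollary}

\begin{proof}
Part (1) follows from Theorem \ref{T2} and $\sd(R)\le g(R)$. For (2), let $\ba$ be self-dual of colength three. By Theorem \ref{T1}, we may assume that $\ma=(\mathbf z)+(x,y)^2$. Apply Proposition \ref{sym} and Theorem \ref{sop}.1 with $\md=(\mathbf z,x^2,y^2)$.
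\end{proof}

\section{\large Sharpness of the Main Theorem}

In this section $\sk$ is an arbitrary field. Covers are not assumed to be $\sk$-algebras. We begin with a small counterexample to the equality $g(R)=\sd(R)$.

\begin{example}\label{nine}
Let $A=\sk[x,y,z]/(x^2,y^2,z^2-xy)$ and $R=A[w]/(w^2,xw,yw,zw)$. Then $\lambda(R)=9$, $\sd(R)=3$ and $g(R)=4$.

The ideal $(z,w)=zA\oplus\sk w$ has colength three. It is self-dual, since $zA\simeq A/(0:z)$ is Gorenstein. By Corollary \ref{three}, it remains to rule out a cover $S$ of colength at most three. Use the notation of Remark \ref{cov}, and let tildes denote lifts to $S$.

The module $\Omega\simeq\omega$ is generated by an element $\ell$ with $\ann_R\ell=(w)$ and an element $\ell'$ that the maximal ideal multiplies into $\soc(S)\inc\mc$. Thus $\psi(\ell')\in\soc(R)$. So $R/\ba$ maps onto $A/(\ell A+\soc(A))$, which has length at least three. All these lengths must then equal three. Hence $\mc^2=0$, and the linear part $\ell_1$ of the image of $\ell$ in $A$ gives a bijection $A_1\to A_2$.

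Write $xy=\psi(\ell)b$ with $b$ in the maximal ideal of $A$. The linear part $b_1$ of $b$ satisfies $\ell_1b_1=xy$. As $\tilde x^2,\tilde y^2\in\mc$ and $\tilde x\tilde y\in\Omega$, we have $0=(\tilde x\tilde y)^2=\tilde x\tilde y\tilde b\ell$. So $xyb=0$ in $A$, i.e., $b_1\in\sk x+\sk y$. Since $b_1\ne0$, the coefficients of $xz$ and $yz$ in $\ell_1b_1=xy$ force $\ell_1=cx+c'y$ with $c,c'\in\sk$. But then $\ell_1(cx-c'y)=0$, a contradiction.
\end{example}

The next theorem shows that the exponent in Theorems \ref{T1} and \ref{T2} cannot be lowered, even if Teter's condition is imposed.

\begin{theorem}\label{sharp}
For each $n\ge3$ there is a ring $R=T/\mb$ with $\mb\inc\m^{n-1}$, $\sd(R)=n$ and $g(R)=n+1$. It has an ideal of colength $n$ with a symmetric duality. Moreover, no cover of colength $g(R)$ has a kernel of square zero.
\end{theorem}

\begin{proof}
Let $T=\sk[[x,y,z,w_1,w_2,w_3]]$. View $E$ as the polynomial ring in the corresponding capital letters, with $T$ acting by contraction. Put
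\[
F_0=X^{n-2}Z^{2n-1}+X^{n-3}Y^nZ^n,\qquad F=F_0\,(W_1W_2W_3)^{3n-3},\qquad \mq=\ann F.
\]
The Gorenstein ring $A=T/\mq$ is graded, of socle degree $D=12n-12$. So $(0:_A\m^j)=\m^{D+1-j}A$.

The ideal $\mq$ is generated by the $w_i^{3n-2}$ and the annihilator of $F_0$ in $\sk[x,y,z]$. Hence it is generated by forms of degree at most $3n-2$. It contains $x^{n-1}$ and $x^{n-2}y$. The monomials of degree $n-2$ in $x,y,z$ send $F_0$ to linearly independent polynomials, so $\mq\inc\m^{n-1}$.

Let
\[
\ma=(z,w_1,w_2,w_3,xy,y^2,x^{n-1}),\qquad \mb_0=(\mq:\ma).
\]
The ideal $\ma$ has colength $n$ and contains $\m^{n-1}$. So $\mb_0\inc\mq+\m^{D-n+2}\inc\m^{n-1}$, and $\phi_F$ is a symmetric duality on $\ma/\mb_0$.

We now change the ring without changing this module. The monomial
\[
p=x^{n-3}y^{n-2}z^n(w_1w_2w_3)^{3n-3}
\]
has degree $D-2$ and satisfies $pF=Y^2$. Let $\chi:\ma\to\sk$ be the $T$-linear map giving the coefficient of $x^{n-1}$. Put $\mb_1=\mb_0\cap\ker\chi$, so that $\mb_0=\mb_1+(x^{n-1})$ and $\m p\inc\mb_1$. Define
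\[
\mb=\mb_1+(x^{n-1}-p),\qquad R=T/\mb.
\]
Then $\mb\inc\m^{n-1}$, $x^{n-2}y\in\mb$ and $\mb\cap\m^n=\mb_0\cap\m^n$. The map $a\mapsto a-\chi(a)p$ is an automorphism of $\ma/\mb_1$ taking $\mb_0/\mb_1$ to $\mb/\mb_1$. Thus $\ba\simeq\ma/\mb_0$ has a symmetric duality. Theorem \ref{sop}.1, with $\md=(z,w_1,w_2,w_3,xy,y^2-x^{n-1})$, gives $g(R)\le n+1$.

\medskip\noindent
\emph{Claim: if $\phi$ is a duality on an ideal $\ma'/\mb$ of colength at most $n+1$, then $\ma'=\ma$ and $\phi(x^{n-1},y^2)\ne0$.}

\smallskip
We have $\m^{n+1}\inc\ma'$. By Proposition \ref{AR}.2 and Remark \ref{K}, $\phi=\phi_{F'}$ on $\m^{2n+2}\times\ma'$ for some $F'$. (This is also clear if $\ma'=T$.) As $\m^{2n+2}\mq\inc\mb$, we get $\m^{3n+3}\mq F'=0$. The bound on the degrees of the generators of $\mq$ now shows that $\mq$ kills each homogeneous component of $F'$ of degree greater than $6n$. These components therefore lie in $TF$. So there is a $u\in T$ with
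\[
\phi(c,a)=ca\,uF\qquad\text{for }c\in\m^{6n+1},\ a\in\ma'.
\]
For $c\in\m^{6n+1}$, it follows that
\[
cu\ma'F=0\iff c\in\mb\iff c\in\mb_0\iff c\,\ma F=0.
\]
Taking annihilators in $A$ gives $u\ma'A+\m^{6n-12}A=\ma A+\m^{6n-12}A$. Since $\m^{6n-12}\inc\m^n\inc\m\ma$, Nakayama's lemma yields $u\ma'A=\ma A$.

As $\mq\inc\m^2$ and $\ma$ contains two independent linear forms, $u$ must be a unit. Also $\mq\inc\mb+(p)\inc\ma'$ and $\mq\inc\ma$, so $\ma'=\ma$. Finally $D-2\ge6n+1$, and hence $\phi(x^{n-1},y^2)=\phi(p,y^2)=uy^2pF\ne0$. This proves the claim.

\medskip
The claim gives $\sd(R)=n$. Let $S$ be a cover of colength at most $n+1$. By the claim, the ideal attached to $S$ in Remark \ref{cov} is $\ba$; let $\phi$ be the attached duality. Suppose $\mc^2=0$, so that $\Omega=\psi^{-1}(\ba)$. For lifts $\tilde x,\tilde y\in S$ of $\overline x,\overline y$, we find
\[
\phi(x^{n-1},y^2)=\tilde x^{n-1}\tilde y^2=(\tilde x^{n-2}\tilde y)(\tilde x\tilde y)\in\mc\,\Omega=0,
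\]
contrary to the claim. So $\mc^2\ne0$, and $S$ has colength $n+1$ by Remark \ref{cov}.2.
\end{proof}

In colength four, Teter's condition itself can fail badly. We need some linear algebra to see this.

\begin{lemma}\label{lin}
For each $m\ge7$ there is a $\sk$-vector space $M$ of dimension $4m$, with operators $X,Y$, such that\\
{\rm 1)} $1,X,Y$ are linearly independent;\\
{\rm 2)} $X$ and $Y$ are self-adjoint for some nondegenerate bilinear form $\Phi$;\\
{\rm 3)} every symmetric bilinear form for which $X$ and $Y$ are self-adjoint has rank at most $2m$.
\end{lemma}

\begin{proof}
Let $\Lambda=\sk[\epsilon]/(\epsilon^2)$. For $\xi=c+d\epsilon$, put $\hat\xi=c-d\epsilon$ and $\tau(\xi)=d$. On $V=\Lambda^2$, consider the nondegenerate $\sk$-bilinear form
\[
\langle v,v'\rangle=\tau\big(v_1\hat v_2'+(1+\epsilon)v_2\hat v_1'\big).
\]
It satisfies $\langle\xi v,v'\rangle=\langle v,\hat\xi v'\rangle$ and $\langle v',v\rangle=\langle(\epsilon-1)v,v'\rangle$. Consequently the adjoint $a^\dagger$ of a $\Lambda$-linear map $a$ is $\Lambda$-linear, and $a^{\dagger\dagger}=a$.

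Let $a_1=1+\epsilon$, $a_2=1+e_{12}$ and $a_3=1+e_{21}$, where the $e_{ij}$ are matrix units. Put $a_{m-i}=a_i^\dagger$ for $i\le3$, and $a_i=1$ for $3<i<m-3$. All the $a_i$ are invertible. On $M=V^m$, define
\[
X(u)=(0,u_1,\dots,u_{m-1}),\qquad Y(u)=(a_1u_2,\dots,a_{m-1}u_m,0),
\]
and $\Phi(u,u')=\sum_i\langle u_i,u'_{m+1-i}\rangle$. Then (1) and (2) hold.

A form as in (3) equals $\Phi(\theta-,-)$ for an operator $\theta$ commuting with $X$ and $Y$. This operator preserves each $X^{i-1}M\cap\ker Y^i$, which is the $i$th copy of $V$. Since it commutes with $X$, it acts by the same map on every copy. Since it commutes with $Y$, that map commutes with $a_1,a_2,a_3$, and so is a scalar $\xi=c+d\epsilon$. Symmetry of the form gives $\xi=(\epsilon-1)\hat\xi=-c+(c+d)\epsilon$. Thus $c=0$, and the rank is at most $2m$.
\end{proof}

\begin{theorem}\label{unb}
For each $m\ge7$ there is an Artinian local $\sk$-algebra $R$ with $\sd(R)=4$ and $g(R)\ge2m+1$.
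\end{theorem}

\begin{proof}
Let $B=\sk[x,y,z]/(x,y,z)^2$. Let $N=N_0\oplus N_1$, where both summands are copies of the space $M$ of Lemma \ref{lin}. Make $N$ a $B$-module by letting $x,y,z$ kill $N_1$ and map $N_0$ to $N_1$ by $X,Y,1$ respectively. Let $R=B\ltimes N$ be the idealization. The pairing $\Phi(u_0,u_1')+\Phi(u_1,u_0')$ gives $N\simeq\Hom_\sk(N,\sk)$ as $R$-modules. So $N$ is a self-dual ideal of colength four.

The socle of $R$ is $N_1$. Hence $\omega=\Hom_\sk(R,\sk)$ is generated by the functionals $\eta_u$, $u\in M$, where $\eta_u$ is $\Phi(u,-)$ on $N_1$ and zero on $B\oplus N_0$. Given a cover, let $f:\omega\to R$ be the map of Remark \ref{cov}.1. Its image is a proper ideal, as $R$ is not Gorenstein. Let $Pu$ be the $N_0$-component of $f(\eta_u)$.

Evaluate the identity $f(\eta_{u'})\eta_u=f(\eta_u)\eta_{u'}$ at $z$, $x$ and $y$. This shows that
\[
\Phi(u,Pu'),\qquad\Phi(Xu,Pu'),\qquad\Phi(Yu,Pu')
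\]
are symmetric in $u$ and $u'$. So $X$ and $Y$ are self-adjoint for the symmetric form $\Phi(u,Pu')$, and $P$ has rank at most $2m$.

The image of $f(\omega)$ in $R/((x,y,z)+N_1)=\sk\oplus N_0$ is $P(M)$. Therefore $\lambda(R/f(\omega))\ge2m+1$, and $g(R)\ge2m+1$ by Remark \ref{cov}.2. Corollary \ref{three} then excludes $\sd(R)\le3$.
\end{proof}

\begin{remark}
Question 3.9 of \cite{A} thus has a positive answer when $\sd(R)\le2$, when $g(R)\le3$, and when $\mb\inc\m^{\sd(R)}$. None of these three bounds can be relaxed by one, and in general $g(R)$ is not bounded by any function of $\sd(R)$.
\end{remark}

\end{document}
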